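\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\cs}[1]{\langle #1\rangle}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\noindent{\LARGE\bfseries A short proof of the connection formula\\[0.1cm]
for the Painlev\'e VI tau function}
\vspace{0.6cm}
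\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Its, Lisovyy and Prokhorov which expresses the connection constant of the generic Painlev\'e VI tau function through Barnes $G$-functions. The four hypergeometric systems which appear as $t\to0$ and $t\to1$ are treated on an equal footing, as the faces of a tetrahedron. Its rotational symmetry reduces the evaluation of the constant to one computation for a face and one for an edge, and both are carried out by hand. The remaining numerical factor is read off from small solutions of the Schlesinger equations.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Linear system}

Let $0<t<1$ and let $A_0,A_t,A_1$ be traceless $2\times2$ matrices. We start from the Fuchsian system
\begin{equation}\label{sys}
\frac{d\Phi}{dz}=\left(\frac{A_0}{z}+\frac{A_t}{z-t}+\frac{A_1}{z-1}\right)\Phi .
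\end{equation}
Put $A_\infty=-A_0-A_t-A_1$ and write $\pm\theta_\alpha$ for the eigenvalues of $A_\alpha$, $\alpha=0,t,1,\infty$. Fix a fundamental solution $\Phi$ in the upper half-plane $\Hb$. A loop which reaches $\alpha$ through $\Hb$ and encircles it once in the positive direction turns $\Phi$ into $\Phi M_\alpha$, and $M_\infty M_1M_tM_0=\mathbf 1$. Throughout the paper we abbreviate
\[
\cs{x}=2\cos2\pi x .
\]
Thus $\Tr M_\alpha=\cs{\theta_\alpha}$. Three further invariants $\sigma$, $\bs$, $p_{01}$ of the monodromy are introduced by
\[
\Tr M_tM_0=\cs{\sigma},\qquad \Tr M_1M_t=\cs{\bs},\qquad \Tr M_0M_1=p_{01}.
\]
Call a triple $(a,b,c)$ \emph{generic} if none of the numbers $2a$, $2b$, $2c$, $a\pm b\pm c$ is an integer. We assume that
\begin{equation}\label{gen}
(\theta_0,\theta_t,\sigma),\ (\sigma,\theta_1,\theta_\infty),\ (\theta_t,\theta_1,\bs),\ (\theta_0,\bs,\theta_\infty)\ \text{are generic},\qquad |\Re\sigma|,\,|\Re\bs|<\tfrac12 .
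\end{equation}
These are the hypotheses of \cite[Theorem A]{ILP}, except that we do not require $\Re\sigma,\Re\bs\ge0$.

\subsection{Tau function}

The monodromy of \eqref{sys} is preserved by the Schlesinger equations
\begin{equation}\label{schl}
\frac{dA_0}{dt}=\frac{[A_t,A_0]}{t},\qquad \frac{dA_1}{dt}=\frac{[A_t,A_1]}{t-1},\qquad \frac{dA_\infty}{dt}=0,
\end{equation}
which are a matrix form of Painlev\'e VI. The tau function \cite{JMU} of a solution is defined, up to a constant factor, by
\[
\frac{d\ln\tau}{dt}=H=\frac{H_0}{t}+\frac{H_1}{t-1},\qquad H_0=\Tr A_0A_t,\quad H_1=\Tr A_1A_t .
\]
By the theorem of Malgrange \cite{Mal} and Miwa \cite{Miw}, every solution of \eqref{schl} is meromorphic on the universal cover of $\Cb\setminus\{0,1\}$, and $\tau$ is holomorphic there.

\subsection{Connection problem}

Set $\Delta_0=\sigma^2-\theta_0^2-\theta_t^2$ and $\Delta_1=\bs^2-\theta_1^2-\theta_t^2$. Jimbo \cite{Jim} showed that under \eqref{gen} the limits
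\[
\mathcal C_0=\lim_{t\to0}t^{-\Delta_0}\tau(t),\qquad \mathcal C_1=\lim_{t\to1}(1-t)^{-\Delta_1}\tau(t)
\]
exist and do not vanish; this will be reproved below. The ratio $\Upsilon=\mathcal C_1/\mathcal C_0$ does not depend on the normalization of $\tau$. The connection problem asks for its value in terms of the monodromy.

To state the answer, let $G$ be the Barnes function and put
\begin{gather*}
\hat G(x)=\frac{G(1+x)}{G(1-x)},\qquad Q(a)=G(1+2a)\,G(1-2a),\\
P(a,b,c)=\prod_{\epsilon,\epsilon'=\pm}G(1+\epsilon a+\epsilon'b+\epsilon\epsilon'c).
\end{gather*}
The function $P$ is symmetric in its arguments. Define
\[
\begin{array}{ll}
\nu_1=\sigma+\theta_0+\theta_t,&\qquad\lambda_1=\theta_0+\theta_t+\theta_1+\theta_\infty,\\
\nu_2=\sigma+\theta_1+\theta_\infty,&\qquad\lambda_2=\sigma+\bs+\theta_0+\theta_1,\\
\nu_3=\bs+\theta_0+\theta_\infty,&\qquad\lambda_3=\sigma+\bs+\theta_t+\theta_\infty,\\
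\nu_4=\bs+\theta_t+\theta_1,&\qquad\lambda_4=0,
\end{array}
\]
let $2\nu_\Sigma=\sum_n\nu_n=\sum_n\lambda_n$, and set
\begin{gather*}
\Nc=p_{01}+\cs{\sigma-\bs}-\cs{\theta_0+\theta_1}-\cs{\theta_t+\theta_\infty},\qquad
\Dc=\sum_{n=1}^4\left(e^{2\pi i(\nu_\Sigma-\nu_n)}-e^{2\pi i(\nu_\Sigma-\lambda_n)}\right),\\
\Pc=\frac{P(-\bs,-\theta_t,-\theta_1)\,P(-\bs,-\theta_0,-\theta_\infty)}{P(\sigma,\theta_t,\theta_0)\,P(\sigma,\theta_1,\theta_\infty)}\;\frac{Q(\sigma)}{Q(\bs)} .
\end{gather*}

\begin{thmA}[Its, Lisovyy, Prokhorov \cite{ILP}]
Let the monodromy satisfy \eqref{gen}, and let $\varsigma$ be any solution of $e^{2\pi i\varsigma}=\Nc/\Dc$. Then
\begin{equation}\label{main}
\Upsilon=\Pc\,\prod_{n=1}^4\frac{\hat G(\varsigma+\nu_n)}{\hat G(\varsigma+\lambda_n)} .
\end{equation}
\end{thmA}

\noindent The number $\varsigma$ is defined when $\Nc\Dc\neq0$. We shall see that this holds on a dense set and that $\Upsilon$ is holomorphic, so at the remaining points \eqref{main} is valid as a limit.

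Our aim is a proof of Theorem A in which every step can be checked by hand. It uses the classical theorems of Schlesinger and Malgrange--Miwa, the Gauss connection formula and standard properties of $\Gamma$ and $G$. No result of \cite{ILP} or \cite{Jim} is assumed.

\subsection{Outline of the paper}

In Section \ref{secF} we recall the 1-form $\omega$ which governs the dependence of $\tau$ on the monodromy, and we evaluate it for systems with three singular points (Proposition \ref{face}). In Section \ref{secT} the exponents $\theta_0,\theta_t,\theta_1,\theta_\infty,\sigma,\bs$ are placed on the edges of a tetrahedron, and $d\ln\Upsilon$ is written as a sum of four such three-point forms, one for each face (Proposition \ref{diff}). This produces the factor $\Pc$ and leaves one term for each edge. In Section \ref{secC} the edge terms are identified with the differential of the product in \eqref{main} (Proposition \ref{edge}), and the constant of integration is found.

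\subsection{Remarks}

Formula \eqref{main} was conjectured by Iorgov, Lisovyy and Tykhyy \cite{ILT}. The only earlier proof known to us is that of \cite{ILP}. Its method has since been given a symplectic interpretation \cite{IP,BK1} and applied to other equations, see for instance \cite{DDG,ILTZ}. The paper \cite{ILP} also contains a separate result on Painlev\'e II, which is not discussed here.

We keep the basic idea of \cite{ILP}, which goes back to \cite{Mal,Ber}: differentiate with respect to the monodromy, and evaluate the result as $t\to0,1$. Lemma \ref{var} and the leading-order matching in Lemma \ref{glue} are known from \cite{ILP,Jim}, and we include their short proofs. The refined approximation constructed in \cite{ILP} is not needed.

The main simplification lies in what follows these two lemmas. In \cite{ILP} one writes out the hypergeometric solutions with all their connection matrices, diagonalizes $M_1M_t$ in an eigenbasis of $M_tM_0$, and extracts four ratios of normalization constants. Comparison with the conjecture then requires six different trigonometric identities, whose verification is left to direct computation. For the numerical factor the reader is referred to checks on algebraic and elliptic solutions. Here we compute a single entry of a single hypergeometric monodromy matrix. No transition matrix between the two eigenbases appears. The six identities become rotations of one, which we prove in full, and the numerical factor follows from an elementary estimate.

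Several other ingredients have predecessors. A Barnes function formula for the three-point tau function, close to Proposition \ref{face}, was obtained by Bertola and Korotkin \cite{BK2}. The tetrahedron was attached to this monodromy problem in \cite{NRS,ILT}, and \cite{ILT} relates the product in \eqref{main} to the Murakami--Yano volume formula \cite{MY}. In that language Proposition \ref{edge} is a complex version of the fact that this formula obeys the Schl\"afli equation, cf.\ \cite{Ush} and \cite[Lemma 1]{ILT}. No hyperbolic geometry is used below.

\section{Fuchsian systems}\label{secF}

\subsection{The form $\omega$}

Let $\Sigma$ be either $\{0,1,\infty\}$ or $\{0,t,1,\infty\}$. Put
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad W=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\zeta_\alpha=\frac{z-\alpha}{i}\quad(\alpha\ne\infty),\qquad \zeta_\infty=\frac iz .
\]
The local parameters $\zeta_\alpha$ have positive real part in $\Hb$, and we take their principal powers. This choice treats all singular points alike.

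\begin{defin}
Let $\theta_\alpha\in\Cb$ and $C_\alpha\in SL_2(\Cb)$ for $\alpha\in\Sigma$. A solution with data $(\theta_\alpha,C_\alpha)$ is a holomorphic map $\Phi:\Hb\to SL_2(\Cb)$ such that $\Phi'\Phi^{-1}$ extends holomorphically to $\Cb\setminus\Sigma$ and
\[
\Phi(z)=V_\alpha(z)\,\zeta_\alpha^{\theta_\alpha J}\,C_\alpha\qquad\text{near each }\alpha\in\Sigma,
\]
with $V_\alpha(z)$ holomorphic at $\alpha$. We write $V_\alpha=V_\alpha(\alpha)$.
\end{defin}

Such a $\Phi$ solves a Fuchsian system with
\begin{equation}\label{AM}
A_\alpha=\theta_\alpha V_\alpha JV_\alpha^{-1},\qquad \sum_{\alpha\in\Sigma}A_\alpha=0,\qquad M_\alpha=C_\alpha^{-1}e^{2\pi i\theta_\alpha J}C_\alpha .
\end{equation}
Conversely, if all $2\theta_\alpha\notin\Zb$, the Frobenius method shows that a unimodular fundamental solution of a Fuchsian system has data $(\theta_\alpha,C_\alpha)$ for any $C_\alpha\in SL_2(\Cb)$ satisfying the last relation. By Liouville's theorem, the data determine $\Phi$ up to a left factor $L$ independent of $z$.

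Let the data and $\Phi$ depend holomorphically on some parameters, and let $d$ be the differential in these parameters at fixed $t$. Define
\[
\omega=\sum_{\alpha\in\Sigma}\theta_\alpha\Tr\left(JV_\alpha^{-1}dV_\alpha\right).
\]
The change $\Phi\mapsto L\Phi$ adds $\Tr\left(L^{-1}dL\sum A_\alpha\right)=0$ to $\omega$, so $\omega$ depends only on the data. Since $WJW^{-1}=-J$, neither $\Phi$ nor $\omega$ is affected by a \emph{flip}
\begin{equation}\label{flip}
(\theta_\alpha,C_\alpha,V_\alpha)\mapsto(-\theta_\alpha,\pm WC_\alpha,\pm V_\alpha W^{-1}).
\end{equation}

For four singular points we use Schlesinger's theorem in the following form \cite{JMU}. The data are preserved by the flow
\begin{equation}\label{flow}
\partial_tV_\alpha=U_\alpha V_\alpha,\qquad U_0=\frac{A_t}{t},\quad U_1=\frac{A_t}{t-1},\quad U_t=\frac{A_0}{t}+\frac{A_1}{t-1},\quad U_\infty=0,
\end{equation}
which lifts \eqref{schl}. This remains true when $t$ makes a small detour from the real axis, the boundary of $\Hb$ being bent so as to pass through $t$.

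\begin{lemma}\label{var}
Along the flow \eqref{flow} one has $\partial_t\omega=dH$.
\end{lemma}

\begin{proof}
We have $\partial_t(V_\alpha^{-1}dV_\alpha)=V_\alpha^{-1}\,dU_\alpha\,V_\alpha$. Hence
\[
\partial_t\omega=\sum_\alpha\Tr A_\alpha\,dU_\alpha=\sum_{p=0,1}\frac{\Tr(A_p\,dA_t+A_t\,dA_p)}{t-p}=dH.\qedhere
\]
\end{proof}

\subsection{Three-point systems}

Let $S=e^{2\pi ia}$ and $\delta=S-S^{-1}$. We shall use several times the identity
\begin{equation}\label{trig}
\delta^2-\bigl(\cs{c}-S^{-1}\cs{b}\bigr)\bigl(S\cs{b}-\cs{c}\bigr)=\bigl(\cs{a}-\cs{b+c}\bigr)\bigl(\cs{a}-\cs{b-c}\bigr),
\end{equation}
both sides of which equal $\cs{a}^2+\cs{b}^2+\cs{c}^2-\cs{a}\cs{b}\cs{c}-4$. Suppose that $B\in SL_2(\Cb)$ satisfies $\Tr B=\cs{b}$ and $\Tr Be^{2\pi iaJ}=\cs{c}$. Solving these two linear equations and using \eqref{trig}, we get
\begin{equation}\label{rigid}
\begin{gathered}
\delta B_{11}=\cs{c}-S^{-1}\cs{b},\qquad \delta B_{22}=S\cs{b}-\cs{c},\\
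\delta^2B_{12}B_{21}=-\bigl(\cs{a}-\cs{b+c}\bigr)\bigl(\cs{a}-\cs{b-c}\bigr).
\end{gathered}
\end{equation}
For generic $(a,b,c)$ the last product is non-zero, so $B$ is unique up to diagonal conjugation.

In the next statement the points $0,1,\infty$ are labelled by their exponents $a,b,c$, and $\sum_{\rm cyc}$ runs over the cyclic permutations of these labels.

\begin{prop}\label{face}
Let $(a,b,c)$ be generic, let the matrices $M_x=C_x^{-1}e^{2\pi ixJ}C_x$, $x=a,b,c$, satisfy $M_cM_bM_a=\mathbf 1$, and let all these quantities depend holomorphically on parameters. Then locally there is a holomorphic family of solutions with data $(a,C_a)$, $(b,C_b)$, $(c,C_c)$ at $0,1,\infty$, and
\begin{equation}\label{om3}
\omega=d\ln Z(a,b,c)+\sum_{\rm cyc}a\,d\ln\mu_a,
\end{equation}
where
\[
Z(a,b,c)=\frac{P(a,b,c)}{\sqrt{Q(a)Q(b)Q(c)}},\qquad
\mu_a=\frac{2i\,e^{i\pi a}\sin2\pi a}{\cs{a}-\cs{b-c}}\,\bigl(C_aM_bC_a^{-1}\bigr)_{21}.
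\]
\end{prop}

\begin{proof}
We choose a gauge in which one eigenvector of each residue is constant. Let $v_a=(1,0)^T$, $v_b=(0,1)^T$, $v_c=-v_a-v_b$. There is exactly one triple of traceless matrices with zero sum and $A_xv_x=xv_x$, namely
\[
A_a=\begin{pmatrix}a&b-a-c\\0&-a\end{pmatrix},\qquad A_b=\begin{pmatrix}-b&0\\a-b-c&b\end{pmatrix},\qquad A_c=-A_a-A_b .
\]
Take a unimodular Frobenius solution $V(z)\zeta_0^{aJ}$ of the system with these residues. Its monodromy at $1$ and the matrix $C_aM_bC_a^{-1}$ both satisfy the assumptions on $B$ above. Hence, for a suitable diagonal $D\in SL_2(\Cb)$, locally holomorphic in the parameters, $\Phi=V(z)\zeta_0^{aJ}DC_a$ has monodromy $M_a,M_b,M_c$ and therefore the required data. The first column of $V_x$ is $k_xv_x$ for a scalar $k_x\neq0$. The matrix $V_x^{-1}dV_x$ is traceless and its upper left entry is $d\ln k_x$, so
\begin{equation}\label{omk}
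\omega=\sum_{\rm cyc}a\,d\ln k_a^2 .
\end{equation}

Let us find $k_a$. Eliminating the second component from the system shows that the first column of $\Phi C_a^{-1}$ is $k_ae^{-i\pi a/2}\psi$, where
\[
\psi=z^a(1-z)^{-b}\begin{pmatrix}f\\ zf'/(b-a-c)\end{pmatrix},\qquad f={}_2F_1(a-b-c,\,a-b+c;\,1+2a;\,z).
\]
The Gauss connection formula \cite[\S15.10]{DLMF} reads $f=\gamma_-f_-+\gamma_+(1-z)^{1+2b}f_+$, where $f_\pm$ are holomorphic and equal to $1$ at $z=1$, and
\[
\gamma_-=\frac{\Gamma(1+2a)\Gamma(1+2b)}{\Gamma(1+a+b+c)\Gamma(1+a+b-c)},\qquad
\gamma_+=\frac{\Gamma(1+2a)\Gamma(-1-2b)}{\Gamma(a-b-c)\Gamma(a-b+c)} .
\]
Accordingly $\psi=\gamma_-\psi_-+\gamma_+\psi_+$, where the loop around $1$ multiplies $\psi_\pm$ by $e^{\pm2\pi ib}$. Letting $z\to1$ gives $\det(\psi_-,\psi_+)=(1+2b)/(a-b+c)$. Now $(C_aM_bC_a^{-1})_{21}$ is the determinant formed by the first column of $\Phi C_a^{-1}$ and its continuation along this loop. Therefore
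\begin{align*}
e^{i\pi a}\bigl(C_aM_bC_a^{-1}\bigr)_{21}&=k_a^2\,\gamma_-\gamma_+\,\frac{2i(1+2b)\sin2\pi b}{a-b+c}\\
&=\frac{2\pi i\,k_a^2\,\Gamma(1+2a)^2}{\Gamma(1+a+b+c)\,\Gamma(1+a+b-c)\,\Gamma(1+a-b+c)\,\Gamma(a-b-c)} .
\end{align*}
Apply $\Gamma(1+x)\Gamma(1-x)=\pi x/\sin\pi x$ with $x=2a$, $a+b-c$ and $a-b+c$, and note that $\cs{a}-\cs{b-c}=-4\sin\pi(a+b-c)\sin\pi(a-b+c)$. The result is
\begin{equation}\label{ka}
k_a^2=\mu_a\cdot\frac{(a+b-c)(a-b+c)}{2a\,(a-b-c)}\cdot
\frac{\Gamma(1+a+b+c)\,\Gamma(1+a-b-c)\,\Gamma(1-2a)}{\Gamma(1-a-b+c)\,\Gamma(1-a+b-c)\,\Gamma(1+2a)} .
\end{equation}
The map $z\mapsto1/(1-z)$ preserves $\Hb$, permutes $0,1,\infty$ cyclically, and matches their local parameters to first order. The vectors $v_a,v_b,v_c$ are permuted cyclically by a constant element of $SL_2(\Cb)$. Hence $k_b^2$ and $k_c^2$ are given by the cyclic permutations of \eqref{ka}.

Insert these expressions into \eqref{omk}. The rational factors contribute
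\[
\sum_{\rm cyc}\bigl((a+b-c)\,d\ln(a+b-c)-a\,d\ln a\bigr)=0 .
\]
The gamma factors contribute $\sum_xx\,d\ln\Gamma(1+x)-\frac12\sum_yy\,d\ln\Gamma(1+y)$, where $x$ runs over the four numbers $\epsilon a+\epsilon'b+\epsilon\epsilon'c$ and $y$ over $\pm2a,\pm2b,\pm2c$. We have $\sum x=\sum y=0$ and $\sum x^2=\frac12\sum y^2$. So the classical formula
\begin{equation}\label{dG}
d\ln G(1+x)=x\,d\ln\Gamma(1+x)-x\,dx+\tfrac12(\ln2\pi-1)\,dx
\end{equation}
shows that this contribution is $d\ln Z(a,b,c)$.
\end{proof}

\section{Four-point tau function}\label{secT}

\subsection{Monodromy data and the tetrahedron}

Let $\Mc$ be the set of triples $(M_0,M_t,M_1)\in SL_2(\Cb)^3$ together with a choice of the six exponents $\theta_0,\theta_t,\theta_1,\theta_\infty,\sigma,\bs$ satisfying \eqref{gen}. No exponent lies in $\frac12\Zb$, so locally the exponents are holomorphic functions of the matrices. Thus $\Mc$ is a complex manifold. From now on $d$ is the differential on $\Mc$.

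Attach to the vertices of a tetrahedron the matrices
\[
g_1=\mathbf 1,\qquad g_2=M_0,\qquad g_3=M_tM_0,\qquad g_4=M_1M_tM_0,
\]
and to its oriented edges the matrices $M_{jk}=g_kg_j^{-1}$. Then $\Tr M_{jk}=\cs{\theta_{jk}}$, where $\theta_{jk}=\theta_{kj}$ is given by the table
\[
\begin{array}{c|cccccc}
jk&12&23&34&41&13&24\\ \hline
M_{jk}&M_0&M_t&M_1&M_\infty&M_tM_0&M_1M_t\\
\theta_{jk}&\theta_0&\theta_t&\theta_1&\theta_\infty&\sigma&\bs
\end{array}
\]
The four triples in \eqref{gen} belong to the four faces. The $\nu_n$ are the sums of the exponents around the faces, and $\lambda_1,\lambda_2,\lambda_3$ are the sums around the three cycles of length four.

Locally on $\Mc$, choose holomorphic $C_{jk}\in SL_2(\Cb)$ with
\[
M_{jk}=C_{jk}^{-1}e^{2\pi i\theta_{jk}J}C_{jk},\qquad C_{kj}=\pm WC_{jk}.
\]
We call $(\theta_{jk},C_{jk})$ the data of the oriented edge $jk$. The solution of \eqref{sys} has the data of the edges $12,23,34,41$ at the points $0,t,1,\infty$. For $j<k<l$, Proposition \ref{face} provides a three-point solution $\Phi_{jkl}$ with the data of the edges $jk,kl,lj$ at $0,1,\infty$. Denote its form by $\omega_{jkl}$.

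Complete an ordered pair $(j,k)$ to an even permutation $(j,k,l,m)$ of $(1,2,3,4)$ and put
\begin{equation}\label{mur}
\mu_{jk}=\frac{2i\,e^{i\pi\theta_{jk}}\sin2\pi\theta_{jk}}{\cs{\theta_{jk}}-\cs{\theta_{kl}-\theta_{lj}}}\,\bigl(C_{jk}M_{kl}C_{jk}^{-1}\bigr)_{21},\qquad r_{jk}=\mu_{jk}\,\mu_{kj}.
\end{equation}
We call $r_{jk}$ the \emph{twist} of the edge. It is non-zero by \eqref{rigid}. It does not depend on the choice of $C_{jk}$, since a diagonal left factor rescales $\mu_{jk}$ and $\mu_{kj}$ by reciprocal numbers.

\subsection{Asymptotics of $H$ and $\omega$}

The two critical points $p=0,1$ are handled together, with $h=|t-p|$ and the following notation:
\[
\begin{array}{c|cccc}
&\Phi^{\inn},\ \omega^{\inn}&\Phi^{\out},\ \omega^{\out}&\Lambda&C\\ \hline
p=0&\Phi_{123},\ \omega_{123}&\Phi_{134},\ \omega_{134}&\sigma J&C_{13}\\
p=1&\Phi_{234},\ \omega_{234}&\Phi_{124},\ \omega_{124}&\bs J&C_{24}
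\end{array}
\]

\begin{lemma}\label{glue}
Each point of $\Mc$ has a neighborhood on which, for all small $h$, there is a holomorphic family of four-point solutions with the above data. For some $\kappa>0$, uniformly on this neighborhood as $h\to0$,
\[
H_p=\Delta_p+O(h^{\kappa}),\qquad H_{1-p}=O(h^{\kappa-1}),\qquad
\omega=\omega^{\inn}+\omega^{\out}+\ln h\;d\Delta_p+o(1).
\]
\end{lemma}

\begin{proof}
Choose the neighborhood and $\kappa>0$ so that $2|\Re\sigma|,\,2|\Re\bs|\le1-\kappa$. Conjugation by $h^{\pm\Lambda}$ then enlarges matrix entries by a factor of at most $h^{\kappa-1}$. The variable $w=p+(z-p)/h$ sends the colliding pair $\{p,t\}$ to $\{0,1\}$ and preserves its order. After left multiplication by matrices independent of $z$ and $h$ we have
\[
\Phi^{\out}(z)=E(z)\Bigl(\frac{z-p}{i}\Bigr)^{\Lambda}C,\qquad
\Phi^{\inn}(w)=F(w)\Bigl(\frac{w-p}{i}\Bigr)^{\Lambda}C,\qquad E(p)=F(\infty)=\mathbf 1,
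\]
with $E$ holomorphic for $|z-p|<1$ and $F$ holomorphic for $|w-p|>1$. In this normalization the point $z=p$ contributes nothing to $\omega^{\out}$, and $w=\infty$ contributes nothing to $\omega^{\inn}$.

On the annulus $\frac14\le|z-p|\le\frac34$ we have $F(w)=\mathbf 1+O(h)$, and hence
\[
\Jc(z):=E(z)\,h^{\Lambda}F(w)h^{-\Lambda}E(z)^{-1}=\mathbf 1+O(h^\kappa).
\]
By Cauchy's inequalities the same estimate holds in the Banach algebra of Laurent series converging absolutely on $|z-p|=\frac12$. Let $\Pi$ be the projection onto strictly positive powers of $z-p$. For small $h$ the equation $R^{\inn}=\mathbf 1-\Pi\bigl(R^{\inn}(\Jc-\mathbf 1)\bigr)$ is solved in this algebra by iteration, and then $R^{\out}=R^{\inn}\Jc$ contains no positive powers. Thus $R^{\inn}$ is holomorphic inside the circle, $R^{\inn}(p)=\mathbf 1$, and $R^{\out}$ is holomorphic outside the circle, including $\infty$. Both are $\mathbf 1+O(h^\kappa)$ and depend holomorphically on the parameters. Both have determinant $1$, by $\det\Jc=1$ and Liouville's theorem. The two expressions
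\[
\Phi(z)=\begin{cases}R^{\out}(z)\,\Phi^{\out}(z),&|z-p|\ge\frac12,\\[2pt]
R^{\inn}(z)E(z)\,h^{\Lambda}\,\Phi^{\inn}(w),&|z-p|\le\frac12,\end{cases}
\]
agree along the whole circle, so they define a solution with the required data.

At the two outer singular points, $V_\alpha=V^{\out}_\alpha+O(h^\kappa)$. At $\alpha=p,t$ we have $R^{\inn}(\alpha)E(\alpha)=\mathbf 1+O(h)$, so that
\[
V_\alpha=h^{\Lambda}\,\tilde V_\alpha\,h^{-\theta_\alpha J},\qquad \tilde V_\alpha=V^{\inn}_{w(\alpha)}+O(h^\kappa).
\]
The error terms are holomorphic in the parameters, so these estimates may be differentiated on a smaller neighborhood. The matrices $\tilde A_\alpha=h^{-\Lambda}A_\alpha h^{\Lambda}=\theta_\alpha\tilde V_\alpha J\tilde V_\alpha^{-1}$ are within $O(h^\kappa)$ of the two finite residues of the inner system. Hence they are bounded and $\tilde A_p+\tilde A_t=\Lambda+O(h^\kappa)$. Taking the trace of the square of this relation gives the estimate for $H_p$, while $A_t=O(h^{\kappa-1})$ gives the one for $H_{1-p}$. Finally, for $\alpha=p,t$,
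\[
\theta_\alpha\Tr\bigl(JV_\alpha^{-1}dV_\alpha\bigr)=\theta_\alpha\Tr\bigl(J\tilde V_\alpha^{-1}d\tilde V_\alpha\bigr)+\ln h\,\bigl(\Tr\tilde A_\alpha\,d\Lambda-d(\theta_\alpha^2)\bigr).
\]
The two coefficients of $\ln h$ add up to $d\Delta_p+O(h^\kappa)$, which proves the estimate for $\omega$.
\end{proof}

\subsection{Differential of the connection constant}

\begin{prop}\label{diff}
The constant $\Upsilon$ is a holomorphic function without zeros on $\Mc$, and
\begin{equation}\label{dups}
d\ln\frac{\Upsilon}{\Pc}=-\sum_{j<k}\theta_{jk}\,d\ln r_{jk}.
\end{equation}
\end{prop}

\begin{proof}
Fix a point of $\Mc$. The data determine the solution, so the solutions of Lemma \ref{glue} near $t=0$ and near $t=1$, once normalized by $V_\infty=\mathbf 1$, lie on one trajectory of \eqref{flow}. Follow it along $(0,1)$, with small detours around the finitely many poles. Solutions of \eqref{flow} depend holomorphically on their initial values, so the same path serves for all nearby points of $\Mc$. By Lemma \ref{glue}, the limits $\mathcal C_0,\mathcal C_1$ exist and do not vanish, and the integral in
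\begin{equation}\label{int}
\Upsilon=\exp\int_0^1\left(\frac{H_0-\Delta_0}{t}+\frac{H_1-\Delta_1}{t-1}\right)dt
\end{equation}
converges locally uniformly on $\Mc$. This proves the first assertion. Differentiating under the integral sign and using Lemmas \ref{var} and \ref{glue}, we obtain
\begin{equation}\label{four}
d\ln\Upsilon=\Bigl(\omega-\ln t\;d\Delta_0-\ln(1-t)\,d\Delta_1\Bigr)\Big|_{t\to0}^{t\to1}=\omega_{234}+\omega_{124}-\omega_{123}-\omega_{134}.
\end{equation}

For $jkl=123$ and $134$ the permutation $(j,k,l,m)$ is even, and \eqref{om3} reads
\[
\omega_{jkl}=d\ln Z(\theta_{jk},\theta_{kl},\theta_{lj})+\sum_{\rm cyc}\theta_{jk}\,d\ln\mu_{jk}.
\]
For $jkl=234$ and $124$ it is odd. In this case we first make the flip \eqref{flip} at all three points, which replaces $(\theta_{jk},C_{jk})$ by $(-\theta_{jk},C_{kj})$. From $M_{kl}=M_{jl}M_{kj}$ we get
\[
\bigl(C_{kj}M_{kl}C_{kj}^{-1}\bigr)_{21}=e^{2\pi i\theta_{jk}}\bigl(C_{kj}M_{jl}C_{kj}^{-1}\bigr)_{21}.
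\]
So the quantity $\mu_a$ of Proposition \ref{face}, with $a=-\theta_{jk}$, equals $-\mu_{kj}$, and
\[
\omega_{jkl}=d\ln Z(-\theta_{jk},-\theta_{kl},-\theta_{lj})-\sum_{\rm cyc}\theta_{jk}\,d\ln\mu_{kj}.
\]
Substitute these four expressions into \eqref{four}. The terms $d\ln Z$ add up to $d\ln\Pc$, and each of the twelve oriented edges occurs exactly once in the remaining sum.
\end{proof}

\section{Connection coefficient}\label{secC}

\subsection{Evaluation of the twists}

\begin{prop}\label{edge}
Let $\Nc\Dc\ne0$ and $e^{2\pi i\varsigma}=\Nc/\Dc$, and put $s(x)=\sin\pi(\varsigma+x)$. Then
\begin{equation}\label{prod}
\prod_{n=1}^4s(\nu_n)=\prod_{n=1}^4s(\lambda_n)\ne0 .
\end{equation}
Moreover, if $\nu,\nu'$ belong to the two faces and $\lambda,\lambda'$ to the two cycles of length four which contain the edge $jk$, then
\begin{equation}\label{rs}
r_{jk}=\frac{s(\nu)\,s(\nu')}{s(\lambda)\,s(\lambda')} .
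\end{equation}
\end{prop}

\begin{proof}
The argument is algebraic. It uses the genericity of the four faces, but not the bounds on $\Re\sigma$ and $\Re\bs$.

\smallskip
\emph{Step 1: reduction to one edge.} An even permutation of $g_1,\dots,g_4$ permutes the twists, the $\nu_n$ and the $\lambda_n$, and it preserves $\Dc$. It also preserves $\Nc$. Indeed,
\[
\Nc=\frac q2+2\sum\sin2\pi\theta_{jk}\sin2\pi\theta_{lm},
\]
where the sum runs over the three pairs of opposite edges and
\[
q=2\Tr\bigl(g_2g_1^{-1}g_4g_3^{-1}\bigr)-\cs{\theta_{12}}\cs{\theta_{34}}+\cs{\theta_{13}}\cs{\theta_{24}}-\cs{\theta_{14}}\cs{\theta_{23}} .
\]
By the Cayley--Hamilton theorem, $g_jg_k^{-1}+g_kg_j^{-1}=g_j^{-1}g_k+g_k^{-1}g_j=\cs{\theta_{jk}}\mathbf 1$. Applied to neighboring factors under the trace, this shows that $q$ changes sign under the transpositions $(21)$, $(14)$, $(43)$, which generate $S_4$. So even permutations preserve $e^{2\pi i\varsigma}$. They act transitively on the edges, and it suffices to prove \eqref{rs} for $r=r_{13}$.

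\smallskip
\emph{Step 2: traces in terms of $r$} (cf.\ \cite{Jim}). Conjugate the monodromy so that $C_{13}=\mathbf 1$, that is, $M_tM_0=e^{2\pi i\sigma J}$. Put $S=e^{2\pi i\sigma}$, $T=e^{2\pi i\bs}$, $\delta=S-S^{-1}$ and
\begin{gather*}
K_\pm=\bigl(\cs{\sigma}-\cs{\theta_0\pm\theta_t}\bigr)\bigl(\cs{\sigma}-\cs{\theta_1\pm\theta_\infty}\bigr)\neq0,\\
\beta=\cs{\theta_0}\cs{\theta_1}+\cs{\theta_t}\cs{\theta_\infty},\qquad
\beta'=\cs{\theta_0}\cs{\theta_\infty}+\cs{\theta_t}\cs{\theta_1}.
\end{gather*}
Formulae \eqref{rigid} apply to $B=M_1$ with $(a,b,c)=(\sigma,\theta_1,\theta_\infty)$, and to $B'=M_0^{-1}$ with $(a,b,c)=(\sigma,\theta_0,\theta_t)$. Since $WM_0W^{-1}$ is the transpose of $B'$, the definition \eqref{mur} and the last formula in \eqref{rigid} give
\begin{equation}\label{rB}
\delta^2S\,B_{21}B'_{12}=K_-r,\qquad \delta^2S^{-1}B_{12}B'_{21}=K_+r^{-1}.
\end{equation}
Expand $\cs{\bs}=\Tr\bigl(Be^{2\pi i\sigma J}B'\bigr)$ and $p_{01}=\Tr\bigl(B{B'}^{-1}\bigr)$, taking the diagonal entries from \eqref{rigid}:
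\begin{align}
\delta^2\cs{\bs}&=K_-r+K_+r^{-1}+\cs{\sigma}\beta-2\beta',\label{quad}\\
\delta^2p_{01}&=-S^{-1}K_-r-SK_+r^{-1}+\cs{\sigma}\beta'-2\beta.\nonumber
\end{align}
Adding $S$ times the first equation to the second, we find
\begin{equation}\label{lin}
K_-r=\delta\bigl(p_{01}+S\cs{\bs}\bigr)+\beta'-S\beta .
\end{equation}

\smallskip
\emph{Step 3: factorization of \eqref{quad}.} Let
\begin{align*}
c_0&=2\cos\pi(\theta_0+\theta_t+\theta_1+\theta_\infty),& c_1&=2\cos\pi(\theta_0+\theta_t-\theta_1-\theta_\infty),\\
c_2&=2\cos\pi(\theta_0-\theta_t+\theta_1-\theta_\infty),& c_3&=2\cos\pi(\theta_0-\theta_t-\theta_1+\theta_\infty).
\end{align*}
The rule $\cs{x}\cs{y}=\cs{x+y}+\cs{x-y}$ gives
\[
c_0c_2=\cs{\theta_0+\theta_1}+\cs{\theta_t+\theta_\infty},\qquad c_0c_2+c_1c_3=\beta,\qquad c_0c_3+c_1c_2=\beta'.
\]
Define $X=X_0+rX_1$ and $Y=Y_0+rY_1$ by
\begin{equation}\label{XY}
X+Y=c_0-rc_3,\qquad SX+S^{-1}Y=c_1-rc_2 .
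\end{equation}
Explicitly, $\delta X_0=c_1-S^{-1}c_0$, $\delta Y_0=Sc_0-c_1$, $\delta X_1=S^{-1}c_3-c_2$ and $\delta Y_1=c_2-Sc_3$. Then
\begin{align*}
\delta^2X_0Y_0&=\delta^2-K_+,& \delta^2X_0Y_1&=\beta'-S\beta+\delta c_0c_2,\\
\delta^2X_1Y_1&=\delta^2-K_-,& \delta^2X_1Y_0&=\beta'-S^{-1}\beta-\delta c_0c_2 .
\end{align*}
The left column is \eqref{trig} with $(\cs{b},\cs{c})=(c_0,c_1)$ and $(c_3,c_2)$, and the right column is obtained by multiplying out. In view of these four products, \eqref{quad} says that
\begin{equation}\label{fact}
XY=1-\cs{\bs}\,r+r^2=(1-rT)(1-r/T).
\end{equation}

\smallskip
\emph{Step 4: identification of $\varsigma$.} By \eqref{fact}, the vectors $(X,\,1-r/T)$ and $(1-rT,\,Y)$ are linearly dependent. To find their ratio, apply the linear form $\ell(x,y)=-\delta(Y_1x+Ty)$. Using the above products and \eqref{lin}, we get
\begin{align*}
\ell(X,\,1-r/T)&=\delta^{-1}\bigl(K_-r-\delta^2X_0Y_1\bigr)-\delta T=p_{01}+S/T+T/S-c_0c_2=\Nc,\\
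\ell(1-rT,\,Y)&=-\delta(Y_1+TY_0)=Tc_1+Sc_3-c_2-STc_0=e^{-i\pi\lambda_1}\Dc .
\end{align*}
In the last equality the four terms come from the pairs $(\nu_1,\nu_2)$, $(\nu_3,\nu_4)$, $(\lambda_2,\lambda_3)$, $(\lambda_1,\lambda_4)$ in the definition of $\Dc$. It follows that
\[
X=u(1-rT),\qquad Y=u^{-1}(1-r/T),\qquad u=e^{i\pi\lambda_1}\Nc/\Dc=e^{i\pi(2\varsigma+\lambda_1)} .
\]
With these values, equations \eqref{XY} become
\[
c_0-u-\frac1u=r\Bigl(c_3-uT-\frac1{uT}\Bigr),\qquad c_1-uS-\frac1{uS}=r\Bigl(c_2-uST-\frac1{uST}\Bigr).
\]
Since $4s(x)s(y)=2\cos\pi(x-y)-2\cos\pi(2\varsigma+x+y)$, this means
\[
s(\lambda_1)s(\lambda_4)=r\,s(\nu_3)s(\nu_4),\qquad s(\nu_1)s(\nu_2)=r\,s(\lambda_2)s(\lambda_3).
\]
As $r\neq0$, the two products in \eqref{prod} are equal. If they vanished, some $\nu_n-\lambda_{n'}$ would be an integer. But each such difference is a signed sum of the three exponents of a face, so this is excluded by genericity. The second of the last two relations is then \eqref{rs} for the edge $13$.
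\end{proof}

\subsection{Proof of Theorem A up to a constant factor}

\begin{lemma}\label{conn}
The manifold $\Mc$ is connected.
\end{lemma}

\begin{proof}
The sextuples of exponents satisfying \eqref{gen} form a convex domain with a locally finite family of complex hyperplanes removed. This set is path-connected. Since $SL_2(\Cb)$ is connected, conjugation joins every point of $\Mc$ to one with $M_tM_0=e^{2\pi i\sigma J}$ and $B'_{12}=1$, in the notation of Step 2. By \eqref{rigid} and \eqref{rB}, such points are parameterized continuously by the exponents and an arbitrary root $r$ of \eqref{quad}. This is a quadratic equation with non-zero extreme coefficients $K_\pm$, so a root can be followed continuously along any path of exponents. Take a path ending at $\theta_0=\theta_t=\theta_1=\theta_\infty=\frac16$, $\sigma=\bs=\frac14$. There \eqref{quad} reads $4r+r^{-1}-4=0$, and its only root is $r=\frac12$. Hence all points of $\Mc$ are joined to the same point.
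\end{proof}

Let $\Mc'\subset\Mc$ be the set where $\Nc\Dc\ne0$. We shall exhibit points of $\Mc'$ in Subsection \ref{num}. Being the complement of a proper analytic subset of a connected complex manifold, $\Mc'$ is connected and dense.

Denote by $\hat\Upsilon$ the product over $n$ in \eqref{main}. From $G(1+x)=\Gamma(x)G(x)$ and \eqref{dG} we have
\[
\frac{\hat G(x+1)}{\hat G(x)}=-\frac{\pi}{\sin\pi x},\qquad d\ln\hat G(x)=\ln2\pi\;dx-x\,d\ln\sin\pi x .
\]
The first formula and \eqref{prod} show that $\hat\Upsilon$ does not depend on the choice of $\varsigma$, and that it is holomorphic without zeros on $\Mc'$. The second formula and $\sum\nu_n=\sum\lambda_n$ give
\[
d\ln\hat\Upsilon=-\sum_{n=1}^4\Bigl((\varsigma+\nu_n)\,d\ln s(\nu_n)-(\varsigma+\lambda_n)\,d\ln s(\lambda_n)\Bigr).
\]
Here the coefficient of $\varsigma$ vanishes by \eqref{prod}, and the coefficient of $\theta_{jk}$ is $-d\ln r_{jk}$ by \eqref{rs}. Comparing with \eqref{dups}, we conclude that $\Upsilon/(\Pc\hat\Upsilon)$ is constant on $\Mc'$.

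\subsection{Small solutions. End of the proof of Theorem A}\label{num}

Let $\varepsilon>0$ be small. Take the solution of \eqref{schl} for which $A_0,A_t,A_1$ at $t=\frac12$ are $i\varepsilon$ times the three Pauli matrices. If $\Phi$ is normalized to $\mathbf 1$ at a fixed point of $\Hb$, then $M_\alpha=\exp\bigl(2\pi iA_\alpha(\frac12)+O(\varepsilon^2)\bigr)$. So we may take
\[
\theta_0=\theta_t=\theta_1=i\varepsilon,\qquad \theta_\infty=i\sqrt3\,\varepsilon,\qquad \sigma,\bs=i\sqrt2\,\varepsilon+O(\varepsilon^2),
\]
and $p_{01}=\cs{i\sqrt2\,\varepsilon+O(\varepsilon^2)}$. These values satisfy \eqref{gen}. Taylor expansion shows that $\Nc$ and $\Dc$ are both equal to $-8\pi^2(3+\sqrt3)\,\varepsilon^2+O(\varepsilon^3)$. Hence the monodromy lies in $\Mc'$, and we may choose $\varsigma=O(\varepsilon)$. All arguments of the Barnes functions in \eqref{main} then tend to $1$, so $\Pc\hat\Upsilon\to1$ as $\varepsilon\to0$.

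For real $t$ the equations \eqref{schl} keep $A_0,A_t,A_1$ anti-Hermitian and preserve their spectra. These matrices therefore have norm $\varepsilon$ on all of $(0,1)$, and there are no poles. The same equations give
\[
(1-t)\,\frac{dH_0}{dt}=t\,\frac{dH_1}{dt}=\Tr A_0[A_t,A_1]=O(\varepsilon^3)
\]
uniformly in $t$. By Lemma \ref{glue}, $H_p\to\Delta_p$ as $t\to p$. Consequently
\[
H_0-\Delta_0=O\bigl(\varepsilon^3|\ln(1-t)|\bigr),\qquad H_1-\Delta_1=O\bigl(\varepsilon^3|\ln t|\bigr),
\]
and \eqref{int} yields $\Upsilon=1+O(\varepsilon^3)$. The constant $\Upsilon/(\Pc\hat\Upsilon)$ is therefore equal to $1$, and Theorem A is proved.\hfill$\square$

\end{document}
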